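# An elementary proof of Kemeny's connectedness theorem for rational curves on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemeny proved that the closure of the universal Severi variety of nodal rational curves in the primitive class on K3 surfaces of genus $g\ge 3$ is connected. We give a short proof that uses neither stable maps nor Chen's theorem that rational curves in the primitive class of a general K3 surface are nodal. The required nodal curves come from the implicit function theorem and one polynomial identity.

## 1. Introduction

We work over $\mathbb C$ and fix $g\ge3$. Let $\mathcal B_g$ be the moduli stack of pairs $(X,L)$, where $X$ is a smooth K3 surface and $L$ is a primitive ample line bundle with $L^2=2g-2$. Let $\mathcal P_g\to\mathcal B_g$ be the $\mathbb P^g$-bundle of triples $(X,L,C)$ with $C\in|L|$. The *universal Severi variety* $\mathcal V_g\subset\mathcal P_g$ is the locus where $C$ is integral, nodal and rational. Let $\overline{\mathcal V}_g$ be its closure in $\mathcal P_g$.

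**Theorem** (Kemeny [Ke])**.** *The space $\overline{\mathcal V}_g$ is connected for every $g\ge 3$.*

Kemeny also states this over a Hilbert scheme of embedded K3 surfaces. That scheme is a $\mathrm{PGL}$-torsor over $\mathcal B_g$, so the two statements are equivalent.

### Previous results

Conjecturally $\mathcal V_g$ is irreducible. Ciliberto and Dedieu [CD] proved this for $3\le g\le 11$, $g\ne10$. On a general K3 surface, Bruno and Lelli-Chiesa [BLC] obtain connectedness of the closure of the Severi variety in geometric genus at least $1$, and irreducibility in geometric genus at least $4$. Their results do not cover rational curves.

To my knowledge, Kemeny's is the only previous proof of the Theorem for all $g$. He specializes to elliptic K3 surfaces, as Bryan and Leung [BL] did. The essential point is that a section together with nodal fibres, taken with arbitrary multiplicities, is a limit of integral nodal rational curves. To prove it, he represents this divisor by an unramified stable map and deforms the map by the method of [BHT]. He then invokes Chen's theorem [Ch] that all rational curves in $|L|$ on a general $(X,L)$ are nodal, whose proof is a long degeneration argument. Finally, he joins the divisors by permuting singular fibres and transferring multiplicities along explicit paths.

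### What is new

1. The essential point (the Proposition below) is proved directly. It reduces to the identity
$$Q(k)-wQ(k+1)=\big[(k-m+1)-w(k+1)\big]\prod_{j=0}^{m-2}(k-j),\qquad\text{where } Q(k)=\prod_{j=0}^{m-1}(k-j).\tag{1}$$
The curves produced are nodal by construction. Stable maps, their moduli and obstruction theory, and Chen's theorem are not needed.
2. A single connected plane curve, $u^{12}=1+4a^3$, replaces the path constructions. Kodaira's classification of singular fibres is not needed either.

The plan of specializing to a surface with twelve cuspidal fibres is Kemeny's, and so is the family (3), up to coordinates. The non-split conormal bundle in §4, Step 2, appears in [Ch, Prop. 2.1 and §3.1]; we prove the little we need about it. Encoding a curve by one monic polynomial is modelled on the description of Calogero–Moser spectral curves by D'Hoker and Phong [DP]. No result of the papers cited so far is used below.

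## 2. Preliminaries

We use the following textbook facts. See [Hu] and [Se, §3.3] for (F1)–(F3), [Ko, II.2] for (F4), and [Mi] for (F5).

- **(F1)** The stack $\mathcal B_g$ is irreducible.
- **(F2)** For $(X,L)\in\mathcal B_g$ we have $h^0(L)=g+1$ and $h^1(L)=h^2(L)=0$. Hence, in a family, the spaces $H^0(L)$ form a vector bundle. Members of $|L|$ have arithmetic genus $g$. In particular, an integral member with $g$ distinct nodes is rational and has no other singularities.
- **(F3)** The local deformation space $\operatorname{Def}(X,L)$ is smooth. Its tangent space is $c_1(L)^\perp\subset H^1(T_X)$, for the perfect pairing $H^1(T_X)\times H^1(\Omega_X)\to H^2(\mathcal O_X)$. A line bundle $M$ extends to first order in a direction $\kappa$ if and only if $\kappa\perp c_1(M)$. Outside countably many proper closed analytic subsets of $\operatorname{Def}(X,L)$, the polarization generates the Picard group.
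- **(F4)** In a projective family, every component of a limit of rational curves is rational.
- **(F5)** Consider the Weierstrass fibration over $\mathbb P^1$ given by $y^2=x^3+a_2x^2+a_6$, with $a_i\in H^0(\mathcal O_{\mathbb P^1}(2i))$. If its total space is smooth, it is a K3 surface. It has a section, and its fibres are integral plane cubics.

By an *elliptic K3 surface* we mean a K3 surface $X$ with an elliptic fibration over $\mathbb P^1$ that has a section $S$ and only integral fibres. Write $F_t$ for the fibre over $t$ and $F$ for its class. We always give $X$ the polarization $L=\mathcal O_X(S+gF)$.

We have $L^2=2g-2$, $L\cdot F=1$ and $L\cdot S=g-2>0$. Any integral curve $D$ other than $S$ or a fibre has $L\cdot D\ge gF\cdot D>0$. So $L$ is primitive and ample. Since $h^0(L)=g+1=h^0(\mathcal O_{\mathbb P^1}(g))$,
$$|L|=\{\,S+F_{t_1}+\dots+F_{t_g}\ :\ t_1,\dots,t_g\in\mathbb P^1\,\}.\tag{2}$$

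Our main tool is the classical fact that nodes imposing independent conditions can be preserved.

**Lemma.** *For $1\le j\le g$, let $G_j(z,p,b)$ be holomorphic near $(z_j,p_0,0)\in\mathbb C^2\times\mathbb C^g\times\mathbb C^d$. Suppose that each curve $G_j(\cdot,p_0,0)=0$ has a node at $z_j$, and that the $g$ linear forms $d_pG_j(z_j,p_0,0)$ are independent. Then, for small $b$, there are holomorphic $p(b)$ and $z_j(b)$, with $p(0)=p_0$ and $z_j(0)=z_j$, such that each curve $G_j(\cdot,p(b),b)=0$ has a node at $z_j(b)$.*

*Proof.* Consider the $3g$ equations $d_zG_j=0$, $G_j=0$, whose unknowns are $p$ and $g$ points of $\mathbb C^2$. At the given solution the Jacobian is block triangular. Its diagonal blocks are the Hessians of the $G_j$ in $z$ and the matrix $(d_pG_j)_j$, and all of these are invertible. The implicit function theorem gives the solution, and the Hessians remain invertible along it. ∎

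## 3. Proof of the Theorem

We use the following statement, which is proved in §4.

**Proposition.** *Let $X$ be an elliptic K3 surface and let $N_1,\dots,N_r$ be distinct nodal fibres. Let $C=S+\sum m_iN_i$, where $m_i\ge1$ and $\sum m_i=g$. Then $(X,L,C)\in\overline{\mathcal V}_g$.*

**Every connected component $Z$ of $\overline{\mathcal V}_g$ surjects onto $\mathcal B_g$.** Being open in $\overline{\mathcal V}_g$, the component $Z$ contains a point $(X,L,C)$ of $\mathcal V_g$. No other member of $|L|$ passes through the $g$ nodes of $C$, because its intersection number with $C$ would be at least $2g>L^2$.

Choose a basis $\sigma_0,\dots,\sigma_g$ of $H^0(L)$ with $\sigma_0$ defining $C$, and extend it over $\operatorname{Def}(X,L)$. By the preceding remark, the matrix of values of $\sigma_1,\dots,\sigma_g$ at the nodes is invertible. Apply the Lemma to $\sigma_0+\sum p_i\sigma_i$ near each node, with $b\in\operatorname{Def}(X,L)$. It shows that $C$ deforms to every nearby polarized surface, keeping $g$ nodes. These deformations are integral, since integrality is an open condition, so they lie in $Z$.

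The image of $Z$ therefore contains a nonempty Euclidean open set. It is Zariski closed, because $\mathcal P_g\to\mathcal B_g$ is proper. By (F1), it is all of $\mathcal B_g$.

It remains to find one fibre of $\overline{\mathcal V}_g\to\mathcal B_g$ that lies in a single connected component.

**A family of surfaces.** For $a\in\mathbb C$ with $1+4a^3\neq0$, let $Y_a$ be the Weierstrass fibration
$$y^2=x^3+3ax^2+1-t^{12}.\tag{3}$$
The fibre at $t=\infty$ is the smooth cubic $y^2=x^3-1$. The critical values of $x^3+3ax^2$ are $0$ and $4a^3$, so the singular fibres are
$$y^2=x^2(x+3a)\quad\text{over } t^{12}=1,\qquad\quad y^2=(x+2a)^2(x-a)\quad\text{over } t^{12}=1+4a^3 .$$
They are nodal when $a\ne0$. The $t$-derivative of (3) does not vanish on any singular fibre, so $Y_a$ is smooth. By (F5), it is an elliptic K3 surface.

Let $\mu_{12}$ be the set of twelfth roots of unity. By (2) and (F4), every point of $\overline{\mathcal V}_g$ over $(Y_0,L)$ has the form
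$$[\zeta_1,\dots,\zeta_g]:=(Y_0,\;L,\;S+F_{\zeta_1}+\dots+F_{\zeta_g}),\qquad \zeta_i\in\mu_{12}.$$

**Moving one fibre at a time.** The curve
$$T=\{(a,u)\in\mathbb C\times\mathbb C^*:\ u^{12}=1+4a^3\}$$
is irreducible, by Eisenstein's criterion at a root of $1+4a^3$. Fix $\zeta_2,\dots,\zeta_g\in\mu_{12}$ and consider the morphism
$$T\to\mathcal P_g,\qquad (a,u)\mapsto (Y_a,\;L,\;S+F_u+F_{\zeta_2}+\dots+F_{\zeta_g}).$$
By the Proposition, it sends the dense subset $\{a\ne0\}$ into $\overline{\mathcal V}_g$. Hence it sends all of $T$ into $\overline{\mathcal V}_g$. Its image is connected and contains $[\zeta,\zeta_2,\dots,\zeta_g]$ for every $\zeta\in\mu_{12}$, since $(0,\zeta)\in T$.

By symmetry, we can change any one entry of $[\zeta_1,\dots,\zeta_g]$ without leaving its connected component. So the whole fibre over $(Y_0,L)$ lies in one connected component. Every connected component meets this fibre, and therefore $\overline{\mathcal V}_g$ is connected. ∎

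## 4. Proof of the Proposition

We deform $X$ with a parameter $s$ and magnify the direction transverse to each $N_i$ by $1/s$. In the limit, $m_iN_i$ is replaced by a curve $P_i(k)=wP_i(k+1)$, where $P_i$ is a monic polynomial of degree $m_i$ that we are free to choose. Identity (1) then supplies the nodes.

Let $\sigma_0\in H^0(X,L)$ be an equation of $C$.

### Step 1. A general deformation

The classes $c_1(L)$ and $c_1(\mathcal O_X(F))$ are linearly independent. Regard $\operatorname{Def}(X,L)$ as a ball and take a very general line through its centre. By (F3), we obtain a family $(\mathcal X,\mathcal L)$ over a disc with coordinate $s$, with central fibre $(X,L)$, such that:

- **(a)** $\mathcal O_X(F)$ does not extend to the subspace $\{s^2=0\}\subset\mathcal X$;
- **(b)** for all but countably many $s$ we have $\operatorname{Pic}X_s=\mathbb ZL_s$, so that every member of $|L_s|$ is integral.

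### Step 2. Leading forms along a nodal fibre

Fix $N=N_i$ and $m=m_i$. Let $t$ be a local coordinate on the base of the elliptic fibration that vanishes at $N$, regarded as a function on $X$ near $N$. The ideal sheaf $I$ of $N$ in the threefold $\mathcal X$ is locally generated by a regular sequence, namely $s$ and an extension of $t$. So $E=I/I^2$ is a vector bundle on $N$, we have $I^n/I^{n+1}=\operatorname{Sym}^nE$ for all $n$, and there is an exact sequence
$$0\to\mathcal O_N\cdot s\to E\to\mathcal O_N\cdot t\to0 .$$

Let $\nu:\mathbb P^1\to N$ be the normalization. Choose its coordinate $w$ so that $0$ and $\infty$ map to the node and $1$ maps to $S\cap N$. A section of a vector bundle on $N$ is the same as a section of its pullback whose values at $0$ and $\infty$ agree. At the node, choose local coordinates $(x,y,s)$ on $\mathcal X$ such that $t=xy$ on $X$.

Since $H^1(\mathbb P^1,\mathcal O)=0$, the section $t$ lifts to a section $\tau$ of $\nu^*E$, and $(\tau,s)$ is a frame of $\nu^*E$. After adding a multiple of $s$ to $\tau$, we have
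$$\tau(0)=xy,\qquad \tau(\infty)=xy-cs$$
in the fibre of $E$ at the node, for some $c\in\mathbb C$.

*We claim that $c\neq0$.* Otherwise $\tau$ descends to a section of $E$. Two local lifts $f,f'\in I$ of this section differ by an element of $I^2=(f^2,fs,s^2)$, so modulo $s^2$ they agree up to a unit. The lifts therefore define a Cartier divisor on $\{s^2=0\}$ that extends $N$. This contradicts (a).

Dividing $t$, $x$ and $\tau$ by $c$, we may assume that $c=1$.

Now let $\sigma$ be a section of $I^m\mathcal L$. Its *leading form* is its image in $H^0(N,L\otimes\operatorname{Sym}^mE)$. The section $e=(\sigma_0/t^m)|_N$ of $L|_N$ vanishes only at $w=1$, and to order one. Thus $e/(1-w)$ and $we/(1-w)$ form a basis of $H^0(\nu^*L)$. The leading form therefore pulls back to
$$e\cdot\frac{A(\tau,s)-wB(\tau,s)}{1-w},$$
where $A$ and $B$ are binary forms of degree $m$ with constant coefficients. Agreement at $0$ and $\infty$ says that $A(xy,s)=B(xy-s,s)$, that is, $B(\tau,s)=A(\tau+s,s)$. Put $P(k)=A(k,1)$, a polynomial of degree at most $m$. The leading form is then
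$$e\,s^m\,\Phi_P(w,\tau/s),\qquad\text{where}\quad \Phi_P(w,k)=\frac{P(k)-wP(k+1)}{1-w}.\tag{4}$$
Its value at the node is $e\,s^mP(xy/s)$. Its reduction modulo $s$ is $\lambda\,e\,t^m$, where $\lambda$ is the coefficient of $k^m$ in $P$.

### Step 3. The polynomials can be prescribed

By (F2), the germs along $X$ of sections of $\mathcal L$ form a free $\mathbb C\{s\}$-module $H$ of rank $g+1$. Let $I_i$ be the ideal sheaf of $N_i$ in $\mathcal X$, and let $H'\subset H$ consist of the sections that lie in $I_i^{m_i}\mathcal L$ for every $i$. Since $s^gH\subset H'$, the module $H'$ is also free of rank $g+1$. Hence $\dim H'/sH'=g+1$.

Step 2 assigns to each $\sigma\in H'$ a tuple $(P_1,\dots,P_r)$ with $\deg P_i\le m_i$. The restriction $\sigma|_X$ vanishes on $\sum m_iN_i$, so by (2) it equals $\lambda\sigma_0$ for some $\lambda\in\mathbb C$. Thus the coefficient of $k^{m_i}$ in $P_i$ is $\lambda$ for every $i$. Let $U$ be the space of tuples with $\deg P_i\le m_i$ in which these $r$ coefficients agree. Then $\dim U=1+\sum m_i=g+1$, and we have a linear map
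$$\ell:H'\to U .$$

Suppose that $\ell(\sigma)=0$. Then $\lambda=0$, so $\sigma=s\sigma'$ with $\sigma'\in H$. Moreover $s\sigma'$ lies in $I_i^{m_i+1}\mathcal L$ for every $i$. Since $s$ is not a zero divisor in the graded algebra $\operatorname{Sym}(I_i/I_i^2)$, it follows that $\sigma'\in H'$. Hence $\ker\ell\subset sH'$. So $\ell$ has rank at least $g+1$, and it is surjective.

Choose a linear right inverse $\mathbf P\mapsto\sigma_{\mathbf P}$ of $\ell$. From now on, $\mathbf P=(P_1,\dots,P_r)$ ranges over the tuples of *monic* polynomials of degrees $m_1,\dots,m_r$. These tuples form an affine space $\mathbb C^g$, and $\sigma_{\mathbf P}|_X=\sigma_0$ for all of them.

### Step 4. The nodes

Put $s=\rho^2$. We apply the Lemma with $b=\rho$ and $p=\mathbf P$, at the tuple $\mathbf Q$ given by
$$Q_i(k)=k(k-1)\cdots(k-m_i+1).$$
For each $i$ we use $m=m_i$ charts, centred at distinct points of $N_i\setminus S$. In each chart we trivialize $\mathcal L$ by a local extension of $e$, and we take $G=s^{-m}\sigma_{\mathbf P}$.

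*One chart at the node of $N_i$.* Here $\sigma_{\mathbf P}=\sum_{n=0}^m\alpha_n(x,y,s)\,(xy)^ns^{m-n}$, with holomorphic $\alpha_n$ depending linearly on $\mathbf P$. By Step 2, $\sum\alpha_n(0,0,0)k^n=P_i(k)$. Substitute $x=\rho\xi$ and $y=\rho\eta$. Then $G$ is holomorphic in $(\xi,\eta,\mathbf P,\rho)$, and
$$G|_{\rho=0}=P_i(\xi\eta).$$
Since $0$ is a simple root of $Q_i$, the curve $Q_i(\xi\eta)=0$ has a node at $(\xi,\eta)=(0,0)$.

*The remaining $m-1$ charts.* These are centred at the points
$$w_j=1-\frac m{j+1},\qquad 0\le j\le m-2 .$$
The $w_j$ are distinct negative numbers, so they give distinct smooth points of $N_i\setminus S$. Near $w_j$ choose coordinates $(w,v,s)$ on $\mathcal X$ such that $w$ extends the coordinate on $N_i$ and $v\in I_i$ lifts $\tau$. Then $\sigma_{\mathbf P}\in(v,s)^m$. Substitute $v=sk$. Then $G$ is holomorphic in $(w,k,\mathbf P,\rho)$, and by (4),
$$G|_{\rho=0}=\Phi_{P_i}(w,k).$$
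By (1), near $(w,k)=(w_j,j)$ the curve $\Phi_{Q_i}=0$ is the reduced union of the line $k=j$ and the graph $w=(k-m+1)/(k+1)$. These cross transversally at $(w_j,j)$, so the curve has a node there.

*Independence.* A tangent vector to the space of monic tuples is a tuple $(R_1,\dots,R_r)$ with $\deg R_i<m_i$. On it, the linear forms $d_{\mathbf P}G$ of the charts along $N_i$ take the values
$$R_i(0)\qquad\text{and}\qquad\frac{R_i(j)-w_jR_i(j+1)}{1-w_j}\quad(0\le j\le m_i-2).$$
Suppose that all of these vanish. Since $w_j\ne0$, we get successively $R_i(0)=R_i(1)=\dots=R_i(m_i-1)=0$, and so $R_i=0$. Hence the $g$ linear forms are independent.

*Conclusion.* The Lemma gives a holomorphic family $\mathbf P(\rho)$ with $\mathbf P(0)=\mathbf Q$. Let $C_\rho\in|L_{\rho^2}|$ be the curve cut out by $\sigma_{\mathbf P(\rho)}$ on $X_{\rho^2}$. For small $\rho\ne0$, the pairs $(\xi,\eta)$ and $(w,k)$ are local coordinates on $X_{\rho^2}$, so $C_\rho$ has a node in each of the $g$ charts. These nodes are distinct, because as $\rho\to0$ they tend to the distinct centres of the charts.

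By (b), the curve $C_\rho$ is integral for all but countably many $\rho$. By (F2), it then defines a point of $\mathcal V_g$. Finally, $C_\rho\to C$ as $\rho\to0$, since $\sigma_{\mathbf Q}|_X=\sigma_0$. Therefore $(X,L,C)\in\overline{\mathcal V}_g$. ∎
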